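\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\Hs}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
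\DeclareMathOperator{\LIM}{LIM}

\title{A classification of convergent splitting algorithms\\
for nonmonotone multioperator inclusion problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which splitting algorithms of Douglas--Rachford type converge. The inclusion contains $m$ strongly or weakly monotone operators, accessed by resolvents, and any number of Lipschitz operators, accessed directly. To every method with fixed coefficients that evaluates each operator once per iteration and stores the minimal number $m-1$ of vectors, we attach a number $\bar\theta$, computable by a small semidefinite program. If $\bar\theta>1$, the method converges on every solvable problem. If $\bar\theta<1$, it diverges geometrically on a linear problem whose sum is strongly monotone. An exact test settles the case $\bar\theta=1$. No nonexpansiveness is assumed, so this extends Ryu's uniqueness theorem for the Douglas--Rachford algorithm to any number of operators. For three monotone operators it reveals convergent methods that are not averaged. We also treat methods with fixed coefficients and arbitrarily many evaluations: they cannot store fewer than $m-1$ vectors, and a convergent one exists exactly when the monotonicity moduli have a nonnegative sum.
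\end{abstract}

\section{Introduction}

We study algorithms for the inclusion
\begin{equation}\label{eq:problem}
\text{Find } x\in\Hs \text{ such that } 0\in\sum_{i=1}^m A_i(x)+\sum_{j=1}^n B_j(x),
\end{equation}
where $\Hs$ is a real Hilbert space, $m\ge2$ and $n\ge0$. Each $A_i$ is maximal $\sigma_i$-monotone, with $\sigma_i$ of either sign, and is available through its resolvent. Each $B_j:\Hs\to\Hs$ is evaluated directly, and $B_j-c_j\Id$ is $r_j$-Lipschitz for given $c_j\in\R$ and $r_j>0$. The choice $c_j=r_j$ describes cocoercive operators, and $c_j=0$ describes arbitrary Lipschitz operators.

The model algorithm is the Douglas--Rachford (DR) method for two maximal monotone operators \cite{LM}. It remains convergent for small step sizes when $\sigma_1+\sigma_2>0$ \cite{DP,GM}. Alcantara and Takeda \cite{AT} carried this over to a weighted product space DR method for $m$ operators with $\sigma_1+\dots+\sigma_m>0$. They asked whether the analysis extends to the graph-based methods of \cite{BCN,ACL,ACGN}, with or without forward terms, and how the operators should be ordered and weighted. Sufficient conditions for broad families of methods are now available, both for monotone operators \cite{Tam,DTT} and, in the recent work \cite{ADT}, for semimonotone ones.

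These results leave the converse open: which methods converge at all? Ryu \cite{Ryu} answered this for two monotone operators. Among methods that evaluate each resolvent once and store one vector, only DR converges on every problem. Malitsky and Tam \cite{MT} proved that one evaluation per operator forces $m-1$ stored vectors, and raised the problem of characterizing such methods for $m\ge3$. Forward terms were added in \cite{MBG}. The closest result to ours is due to \AA kerman, Chenchene, Giselsson and Naldi \cite{ACGN}. For monotone and cocoercive operators, they describe all methods with minimal storage \emph{whose iteration map is averaged}. Averagedness is a means of proving convergence, however, and their theorem does not say what happens without it. To our knowledge, no classification by convergence itself was known for $m\ge3$, even for monotone operators.

\paragraph{Contributions of this work}
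\begin{enumerate}[(I)]
\item Theorem~\ref{thm:main} classifies the convergent methods for \eqref{eq:problem} that use one evaluation per operator and $m-1$ stored vectors. A single number $\bar\theta$ separates convergence from geometric divergence, and the borderline case is decided exactly. The same number gives the worst-case asymptotic rate of the squared residual up to a factor $e$. It follows that such a method converges for all nonlinear set-valued operators as soon as it converges for finite-dimensional operators with linear graphs.
\item We show that for $m=3$ there are convergent methods that are not averaged (Example~\ref{ex:nonaveraged}), and that forward steps on monotone Lipschitz operators require extra storage (Remark~\ref{rem:lipschitz}). We also find all admissible step-size vectors, and the step-size limit of every graph-based DR method (Section~\ref{sec:steps}).
\item Theorem~\ref{thm:barriers} concerns all methods with fixed coefficients. Repeated evaluations never reduce the storage below $m-1$. If the moduli have a negative sum, then no amount of storage and no number of evaluations yields convergence, even when the sum of the operators is strongly monotone.
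\end{enumerate}

The normal form in Section~\ref{sec:normal} and the energy inequality in Proposition~\ref{prop:energy} are of a known type \cite{MT,MBG,ACGN,ADT}. Testing a method on rotations goes back to \cite{Ryu}, and viewing it as a linear system in feedback with its oracles is the approach of \cite{LRP}. The main new step is Lemma~\ref{lem:transfer}. A failed energy inequality yields only one inequality, summed over the operators, whereas a counterexample must respect the monotonicity of each operator. We show that a slow oscillation near consensus moves the slack from one operator to another at arbitrarily small cost.

\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects standard facts and defines the methods under study. Section~\ref{sec:normal} derives their normal form, and Section~\ref{sec:main} proves the classification. Section~\ref{sec:steps} applies it to step sizes and orderings. Methods with arbitrary storage are treated in Section~\ref{sec:barriers}, and Section~\ref{sec:conclusion} concludes.

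\section{Preliminaries}\label{sec:prelim}

Real matrices act blockwise on tuples of vectors. Thus $q^\top x=\sum_i q_ix_i$ for $q\in\R^m$ and $x\in\Hs^m$. We write $\one$ for the all-ones vector, $\sym K=(K+K^\top)/2$, and $\ii$ for the imaginary unit. The inner product of $\C^N$ is conjugate-linear in its first argument, and its real part makes $\C^N$ a real Hilbert space of dimension $2N$.

\subsection{Generalized monotone operators}

An operator $A:\Hs\rightrightarrows\Hs$ is \emph{maximal $\sigma$-monotone} if $A-\sigma\Id$ is maximal monotone. If $\gamma>0$ and $1+\gamma\sigma>0$, its resolvent $J_{\gamma A}=(\Id+\gamma A)^{-1}$ is single-valued, everywhere defined and Lipschitz \cite{DP}. The normal cone $N_{\{0\}}$ is maximal $\sigma$-monotone for every $\sigma$, and its resolvent is zero.

The numbers $\sigma_i,c_j,r_j$ are fixed throughout. Put
\[
\Sigma=\diag(\sigma_1,\dots,\sigma_m),\qquad \beta_j=c_j-r_j,\qquad
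\bar\sigma=\sum_{i=1}^m\sigma_i+\sum_{j=1}^n\beta_j .
\]
Each $B_j-\beta_j\Id$ is monotone and continuous, hence maximal monotone. So $\bar\sigma$ is the sum of the moduli of all the operators in \eqref{eq:problem}. We use three standard results.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[(i)]
\item \cite[Theorem 5.14]{BC} If $T$ is a nonexpansive map on a Hilbert space with a fixed point, and $T^{k+1}z-T^kz\to0$, then $T^kz$ converges weakly to a fixed point.
\item \cite[Corollary 26.8]{BC} Let $C_1,\dots,C_l$ be maximal monotone and $u_i^k\in C_i(x_i^k)$. Suppose that $x_i^k\rightharpoonup x$, $u_i^k\rightharpoonup u_i$, $x_i^k-x_1^k\to0$ and $\sum_iu_i^k\to0$. Then $u_i\in C_i(x)$ for every $i$.
\item (Herglotz) Let $\Gamma(l)$, $l\in\mathbb Z$, be square matrices with $\sum_{a,b}\xi_a^*\Gamma(b-a)\xi_b\ge0$ for every finitely supported sequence of complex vectors $\xi_a$. Then $\Gamma(l)=\int s^lX(s)\,\pi(ds)$ for a finite positive measure $\pi$ on the unit circle and an integrable function $X$ with Hermitian positive semidefinite values.
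\end{enumerate}
\end{lemma}

\subsection{Stationary splitting methods}

An \emph{instance} is a real Hilbert space with operators $A_i,B_j$ as in \eqref{eq:problem}. It is \emph{solvable} if \eqref{eq:problem} has a solution. The following notions are those of \cite{Ryu,MT,MBG}, adapted to these instances.

\begin{definition}
A \emph{stationary splitting with lifting $d$} acts on a state $z\in\Hs^d$ through a fixed finite list of evaluations. Each evaluation is of some $B_j$, or of some $J_{\gamma A_i}$ with a fixed $\gamma>0$ such that $1+\gamma\sigma_i>0$. Its argument is a fixed real linear combination of $z_1,\dots,z_d$ and the results of earlier evaluations. The components of the new state $Tz$, and the solution estimate $Sz$, are fixed linear combinations of $z_1,\dots,z_d$ and the results. The splitting is
\begin{enumerate}[(i)]
\item \emph{frugal} if each operator is evaluated exactly once;
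\item an \emph{encoding} if, on every instance, $Tz=z$ implies that $Sz$ solves \eqref{eq:problem}, and $T$ has a fixed point whenever the instance is solvable;
\item \emph{unconditionally convergent} if it is an encoding and, on every solvable instance, every orbit $T^kz$ converges weakly to a fixed point.
\end{enumerate}
\end{definition}

\section{A normal form for frugal splittings with minimal lifting}\label{sec:normal}

Number the $A_i$ in the order in which they are evaluated. Consider matrices $K,W\in\R^{m\times m}$ and vectors $p_j,q_j\in\R^m$ with the following properties:
\begin{enumerate}[(N1)]
\item $K$ is lower triangular, $K_{ii}=1/\gamma_i>\max\{0,-\sigma_i\}$, and $\one^\top K\one=0$.
\item $\ker W=\R\one$ and $\ran W=\one^\perp$.
\item $p_j^\top\one=q_j^\top\one=1$, and every index in the support of $q_j$ is smaller than every index in the support of $p_j$.
\end{enumerate}
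Let $P$ be the matrix with columns $p_j$. Given $\zeta\in\Hs^m$ with $\sum_i\zeta_i=0$, define $x$, $b$, $u$ and $T\zeta$ by
\begin{equation}\label{eq:normal}
u=-\zeta-Kx-Pb,\qquad u_i\in A_i(x_i),\qquad b_j=B_j(q_j^\top x),\qquad T\zeta=\zeta+Wx .
\end{equation}
By (N1) and (N3), this system has a unique solution, which depends Lipschitz continuously on $\zeta$. It is computed successively from
\[
x_i=J_{\gamma_iA_i}\Bigl(-\gamma_i\Bigl[\zeta_i+\sum_{l<i}K_{il}x_l+(Pb)_i\Bigr]\Bigr).
\]

\begin{proposition}\label{prop:normal}
Up to an invertible linear change of the state, the frugal encodings with lifting $m-1$ are exactly the iterations \eqref{eq:normal} satisfying (N1)--(N3), with an affine combination of the $x_i$ as the estimate.
\end{proposition}

\begin{proof}
Take a frugal encoding with lifting $m-1$, and let $\Hs=\R$. Write $x_i$ and $\gamma_i$ for the result and the step size of the $i$th resolvent, and $x_i+\gamma_iu_i$ for its argument. Write $w_j$ and $b_j$ for the argument and the result of $B_j$, and $o$ for the estimate. Then $u$, $w$, $o$ and $Tz$ are linear functions of $(z,x,b)$. In particular,
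\[
u=-Cz-Kx-Pb,\qquad Tz=z+Dz+Fx+Gb,
\]
where $K$ is lower triangular and $K_{ii}=1/\gamma_i$. Let $\mathcal E$ be the space of all $(z,x,b)$ with $Dz+Fx+Gb=0$.

Given $(z,x,b)\in\mathcal E$, take $A_i=u_i+\alpha_i(\cdot-x_i)$ and $B_j=b_j+\alpha_j'(\cdot-w_j)$, with any $\alpha_i\ge\sigma_i$ and $|\alpha_j'-c_j|\le r_j$. On this instance the evaluations at $z$ return $x$ and $b$. So $z$ is a fixed point and $o$ is a solution. Varying the slopes, we obtain
\begin{equation}\label{eq:consensus}
x_i=w_j=o\ \text{ for all } i,j,\qquad \textstyle\sum_iu_i+\sum_jb_j=0\qquad\text{on }\mathcal E .
\end{equation}
Conversely, let $(o,u,b)$ satisfy $\sum_iu_i+\sum_jb_j=0$. Take $A_i=u_i+\alpha(\cdot-o)$ and $B_j=b_j+c_j(\cdot-o)$, with $\alpha$ so large that $o$ is the only solution. A fixed point exists, and by \eqref{eq:consensus} it gives an element of $\mathcal E$ with these values of $(o,u,b)$.

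Taking $o=0$ and $b=0$ shows that $C(\ker D)=\one^\perp$. As the lifting is $m-1$, it follows that $D=0$ and that $C$ is a bijection onto $\one^\perp$. Hence $\mathcal E$ contains every $(z,0,0)$, and therefore every $(0,o\one,b)$. This gives $F\one=0$ and $G=0$. Applying \eqref{eq:consensus} to these elements shows that $w_j$ and the estimate are affine combinations of the $x_i$ alone, say $w_j=q_j^\top x$. It also shows that $\one^\top K\one=0$ and $p_j^\top\one=1$. If $Fx=0$, then $(0,x,0)\in\mathcal E$, so $x\in\R\one$. Thus $\zeta=Cz$ and $W=CF$ satisfy (N2) and \eqref{eq:normal}. The support condition in (N3) expresses the order of evaluation.

For the converse, assume (N1)--(N3). If $T\zeta=\zeta$, then all $x_i$ are equal, and summing the first equation of \eqref{eq:normal} shows that their common value is a solution. If $\bar x$ is a solution, with $u_i\in A_i(\bar x)$, $b_j=B_j(\bar x)$ and $\sum_iu_i+\sum_jb_j=0$, then $\zeta=-u-K(\bar x,\dots,\bar x)-Pb$ has zero sum and is a fixed point.
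\end{proof}

\section{Classification of the convergent methods}\label{sec:main}

Throughout this section we fix a method \eqref{eq:normal}. Note that $W$ is not assumed to be symmetric.

\subsection{The threshold and an energy inequality}

When $W$ is symmetric, define for $\theta\in\R$ and $t\in(0,\infty)^n$
\begin{equation}\label{eq:M}
M_\theta(t)=\sym K+\Sigma-\frac\theta2W+\sum_{j=1}^n\Bigl[c_j\sym(p_jq_j^\top)-\frac{r_j}{2}\bigl(t_jp_jp_j^\top+t_j^{-1}q_jq_j^\top\bigr)\Bigr].
\end{equation}
If $n=0$, the variable $t$ and the last sum are absent.

\begin{definition}
If $W$ is symmetric and positive semidefinite, the \emph{threshold} of the method is
\[
\bar\theta=\sup\{\theta\in\R: M_\theta(t)\succeq0\text{ for some }t\},\qquad \sup\emptyset=-\infty .
\]
For any other $W$, we set $\bar\theta=-\infty$.
\end{definition}

Since $W\ne0$, we have $\bar\theta<\infty$. Computing $\bar\theta$ is a semidefinite program: replace $t_j^{-1}$ by a variable $t_j'$ subject to $\left(\begin{smallmatrix}t_j&1\\1&t_j'\end{smallmatrix}\right)\succeq0$. By (N1)--(N3),
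\begin{equation}\label{eq:ones}
\one^\top M_\theta(t)\one=\bar\sigma-\frac12\sum_jr_j(t_j+t_j^{-1}-2).
\end{equation}
In particular, $\bar\theta>-\infty$ implies $\bar\sigma\ge0$.

\begin{lemma}\label{lem:minimax}
Let $W$ be symmetric and $h(\theta)=\sup_t\lambda_{\min}(M_\theta(t))$.
\begin{enumerate}[(i)]
\item The supremum is attained and $h$ is continuous. If $\bar\theta$ is finite, then $M_{\bar\theta}(t)\succeq0$ for some $t$.
\item If $h(\theta)<0$, there are $v\in(\R^m)^m$ and real $m\times m$ matrices $B_j$ with $\norm{B_j-c_jI}\le r_j$ such that
\begin{equation}\label{eq:negative}
\inner{v}{(K+\Sigma-\tfrac\theta2W)v}+\sum_j\inner{p_j^\top v}{B_jq_j^\top v}<0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:ones}, the smallest eigenvalue tends to $-\infty$ when some $t_j$ tends to $0$ or $\infty$. It is also Lipschitz in $\theta$, uniformly in $t$. This proves (i).

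The function $\tr(M_\theta(t)X)$ is concave in $t$ for $X\succeq0$, and linear in $X$. By Sion's minimax theorem \cite{Sion} on the compact convex set $\{X\succeq0:\tr X=1\}$, there is such an $X$ with $\sup_t\tr(M_\theta(t)X)=h(\theta)<0$. Write $X$ as the Gram matrix of $v_1,\dots,v_m\in\R^m$. The supremum then equals
\[
\inner{v}{(K+\Sigma-\tfrac\theta2W)v}+\sum_j\bigl(c_j\inner{p_j^\top v}{q_j^\top v}-r_j\norm{p_j^\top v}\norm{q_j^\top v}\bigr).
\]
Choose $\norm{N_j}\le1$ with $\inner{p_j^\top v}{N_jq_j^\top v}=-\norm{p_j^\top v}\norm{q_j^\top v}$, and set $B_j=c_jI+r_jN_j$.
\end{proof}

For a tuple $y=(\zeta,x,b)$ of vectors in a real or complex Hilbert space, define the quadratic forms
\begin{align*}
\phi_i(y)&=-\re\inner{x_i}{\zeta_i+(Kx)_i+(Pb)_i+\sigma_ix_i},\\
\psi_j(y)&=r_j^2\norm{q_j^\top x}^2-\norm{b_j-c_jq_j^\top x}^2 .
\end{align*}
If $y$ is the difference of the tuples that \eqref{eq:normal} produces from two states on one instance, then $\phi_i(y)\ge0$ and $\psi_j(y)\ge0$. These are just the hypotheses on $A_i$ and $B_j$. When $\bar\theta>-\infty$, the Moore--Penrose inverse of $W$ defines a Hilbert norm $\norm{\zeta}_*^2=\inner{\zeta}{W^\dagger\zeta}$ on the states.

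\begin{proposition}\label{prop:energy}
Let $\bar\theta\ge1$ and $M_{\bar\theta}(t)\succeq0$. For every difference $y=(\zeta,x,b)$ as above,
\begin{equation}\label{eq:energy}
\norm{\zeta}_*^2-\norm{\zeta+Wx}_*^2\ \ge\ (\bar\theta-1)\norm{Wx}_*^2+2\sum_i\phi_i(y)+\sum_j\frac{\psi_j(y)}{r_jt_j}.
\end{equation}
\end{proposition}

\begin{proof}
Since $\zeta$ has zero sum, the left side is $-2\inner{\zeta}{x}-\inner{x}{Wx}$. By the definition of $\phi_i$,
\[
-\inner{\zeta}{x}=\sum_i\phi_i(y)+\inner{x}{(K+\Sigma)x}+\sum_j\inner{p_j^\top x}{b_j}.
\]
After completing squares, the left side of \eqref{eq:energy} becomes
\[
2\sum_i\phi_i(y)+2\inner{x}{M_1(t)x}+\sum_j\frac{\psi_j(y)+\norm{r_jt_jp_j^\top x+b_j-c_jq_j^\top x}^2}{r_jt_j}.
\]
Finally, $2M_1(t)\succeq(\bar\theta-1)W$ and $\inner{x}{Wx}=\norm{Wx}_*^2$.
\end{proof}

\subsection{Construction of nonconvergent orbits}

We look for orbits of the form $T^k\zeta=s^k\zeta$ with $s\in\C$.

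\begin{lemma}\label{lem:realize}
Let $B_1,\dots,B_n$ be complex-linear maps on $\C^N$, and let $s\ne1$. Suppose that $y=(\zeta,x,b)$ satisfies
\[
b_j=B_jq_j^\top x,\qquad (s-1)\zeta=Wx,\qquad \phi_i(y)\ge0\quad\text{for all } i,j.
\]
Then there are maximal $\sigma_i$-monotone operators $A_i$ on $\C^N$, each linear or equal to $N_{\{0\}}$, for which $T^k\zeta=s^k\zeta$ for all $k$. If all $x_i$ are nonzero and $x_1,x_2$ are linearly independent over $\C$, the $A_i$ can be chosen linear with $\sum_iA_i+\sum_jB_j$ strongly monotone.
\end{lemma}

\begin{proof}
Put $u=-\zeta-Kx-Pb$. If $x_i=0$, take $A_i=N_{\{0\}}$. Otherwise write $u_i=\alpha_ix_i+f_i$ with $\inner{x_i}{f_i}=0$. The inequality $\phi_i(y)\ge0$ says that $\re\alpha_i\ge\sigma_i$. Let $\Pi_i$ be the orthogonal projector onto $\C x_i$, and set
\[
A_i=\alpha_i\Pi_i+\frac{f_ix_i^*-x_if_i^*}{\norm{x_i}^2}+\kappa(I-\Pi_i),\qquad \kappa\ge\max_l\sigma_l .
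\]
Then $A_ix_i=u_i$. The middle term is skew-Hermitian, so $A_i$ is $\sigma_i$-monotone. Thus $(x,b,u)$ solves \eqref{eq:normal} at $\zeta$, and $T\zeta=\zeta+Wx=s\zeta$. The map $T$ is complex-linear, which gives the orbit. Under the additional hypothesis, $\sum_i(I-\Pi_i)$ is positive definite, so the sum is strongly monotone for large $\kappa$.
\end{proof}

The next lemma turns the single inequality \eqref{eq:negative} into the $m$ inequalities $\phi_i\ge0$.

\begin{lemma}\label{lem:transfer}
Let $\theta\in\R$, and let $B_1,\dots,B_n$ be real $N\times N$ matrices, where $N\ge1$. Suppose that $W\ne W^\top$, or that \eqref{eq:negative} holds for some $v\in(\R^N)^m$. For $\tau>0$ put
\[
\nu=-\frac\theta2+\ii\tau,\qquad s=1+\frac1\nu,\qquad\text{so that}\qquad |s|^2=1+\frac{1-\theta}{|\nu|^2}.
\]
Then for every sufficiently large $\tau$ there are linear $\sigma_i$-monotone operators $A_i$ on $\C^{N}\oplus\C$ with the following property. With the forward operators $B_j\oplus c_j$, the sum of all the operators is strongly monotone, and $T^k\zeta=s^k\zeta$ for some state $\zeta\ne0$ and all $k$.
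\end{lemma}

\begin{proof}
For $x\in(\C^N\oplus\C)^m$, let $b_j=(B_j\oplus c_j)q_j^\top x$ and
\[
E_i(x)=-\phi_i(\nu Wx,x,b)=\re\inner{x_i}{((K+\Sigma+\nu W)x+Pb)_i}.
\]
Each $E_i$ is the sum of its values on the two components $\C^N$ and $\C$. We want $E_i(x)<0$ for every $i$.

\emph{The first component.} We choose $x'\in(\C^N)^m$, possibly depending on $\tau$, such that $E_i(x')\to\epsilon_i$ as $\tau\to\infty$, with $\sum_i\epsilon_i<0$. If \eqref{eq:negative} holds, take $x'=v$. All the vectors involved are real, so $E_i(v)$ does not depend on $\tau$, and $\sum_iE_i(v)$ is the left side of \eqref{eq:negative}. If $W\ne W^\top$, choose $w\in\C^m$ with $\im(w^*Ww)>0$. Take $x_i'=\tau^{-1/2}w_if$ for a unit vector $f\in\C^N$. Then $\epsilon_i=-\im(\overline{w_i}(Ww)_i)$, and these numbers have a negative sum.

\emph{The second component.} Let $\bar\epsilon<0$ be the mean of the $\epsilon_i$. By (N2), there is $\xi\in\R^m$ with $(W\xi)_i=\epsilon_i-\bar\epsilon$. For $a>0$ take
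\[
x''=a\one+\frac{\ii}{a\tau}\,\xi\in\C^m .
\]
As $\tau\to\infty$, we have $x''\to a\one$. Because $W\one=0$, we also have $\nu Wx''\to-W\xi/a$. Hence
\[
E_i(x'')\to a^2g_i-(W\xi)_i,\qquad g=(K+\Sigma)\one+\sum_jc_jp_j .
\]

For $x=x'\oplus x''$ it follows that $E_i(x)\to\bar\epsilon+a^2g_i$. Fix $a$ so small that all these limits are negative. Then $E_i(x)<0$ for every $i$ once $\tau$ is large. For each such $\tau$, a small perturbation of $x$ preserves the strict inequalities, makes all $x_i$ nonzero, and makes $x_1,x_2$ linearly independent. In particular $\zeta=\nu Wx\neq0$, and Lemma~\ref{lem:realize} applies.
\end{proof}

For the borderline case we need one more notion.

\begin{definition}\label{def:osc}
An \emph{undamped oscillation} is a number $s\in\C$ with $|s|=1$, together with a tuple $y=(\zeta,x,b)$ of vectors in some $\C^N$, such that
\[
(s-1)\zeta=Wx\ne0,\qquad \phi_i(y)\ge0,\qquad \psi_j(y)\ge0\qquad\text{for all } i,j .
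\]
\end{definition}

Necessarily $s\ne1$. For each $s$, these conditions form a semidefinite feasibility problem in the Gram matrix of $(x,b)$, so they involve only the coefficients of the method.

\begin{proposition}\label{prop:regular}
Let $\bar\theta\ge1$. If some orbit $\zeta^k$ on a solvable instance does not satisfy $\zeta^{k+1}-\zeta^k\to0$, then an undamped oscillation exists.
\end{proposition}

\begin{proof}
Let $y^k\in\Hs^{2m+n}$ be the tuple produced by $\zeta^k$, minus the tuple produced by a fixed point. By \eqref{eq:energy}, $T$ is nonexpansive. So $(y^k)$ is bounded, and $\norm{\zeta^{k+1}-\zeta^k}_*=\norm{Wx^k}_*$ decreases to a positive limit.

Let $\phi$ be any of the forms $\phi_i,\psi_j$, and write $\phi(y)=\sum_{\alpha,\beta}\Phi_{\alpha\beta}\inner{y_\alpha}{y_\beta}$ with $\Phi$ real and symmetric. Apply \eqref{eq:energy} to $y^k$, and to $y^{k+l}-y^k$ for a fixed $l$. Telescoping gives $\phi(y^k)\to0$ and $\phi(y^{k+l}-y^k)\to0$. By polarization,
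\begin{equation}\label{eq:polar}
\sum_{\alpha,\beta}\Phi_{\alpha\beta}\inner{y^k_\alpha}{y^{k+l}_\beta}\to0\quad\text{as }k\to\infty,\text{ for every }l\in\mathbb Z .
\end{equation}

Fix a Banach limit $\LIM$, and set $\Gamma(l)_{\alpha\beta}=\LIM_k\inner{y^k_\alpha}{y^{k+l}_\beta}$. Since $\LIM$ is positive and shift invariant, Lemma~\ref{lem:standard}(iii) applies. Write $X(s)$ as the Gram matrix of a tuple $y(s)=(\zeta(s),x(s),b(s))$ of vectors in $\C^{2m+n}$. Then
\begin{equation}\label{eq:spectral}
\LIM_k\inner{y_\alpha^{k+l}}{y_\beta^{k+l'}}=\int\inner{s^ly_\alpha(s)}{s^{l'}y_\beta(s)}\,\pi(ds).
\end{equation}
By \eqref{eq:polar}, all Fourier coefficients of the measure $\phi(y(s))\,\pi(ds)$ vanish. Hence $\phi(y(s))=0$ almost everywhere. The recursion $\zeta^{k+1}-\zeta^k=Wx^k$ and \eqref{eq:spectral} give
\[
\int\norm{(s-1)\zeta(s)-Wx(s)}^2\,\pi(ds)=0,\qquad
\int\norm{Wx(s)}^2\,\pi(ds)=\LIM_k\norm{Wx^k}^2>0 .
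\]
Thus $(s,y(s))$ is an undamped oscillation for a set of $s$ of positive measure.
\end{proof}

\subsection{Convergence results}

\begin{theorem}\label{thm:main}
Consider any frugal encoding with lifting $m-1$, written in the form \eqref{eq:normal}. It is unconditionally convergent if and only if one of the following holds:
\begin{enumerate}[(A)]
\item $\bar\theta>1$;
\item $\bar\theta=1$ and there is no undamped oscillation.
\end{enumerate}
Moreover:
\begin{enumerate}[(i)]
\item If $\bar\theta<1$, some orbit grows geometrically on an instance of dimension at most $2m+2$, with linear operators and a strongly monotone sum.
\item If $\bar\theta\ge1$, then $T$ is nonexpansive for $\norm{\cdot}_*$ on every instance.
\item Under (A) or (B), on every solvable instance, all the sequences $x_i^k$ converge weakly to the same solution. The convergence is strong if $\bar\sigma>0$.
\item Under (A), let $\varrho_k$ be the supremum of $\norm{\zeta^{k+1}-\zeta^k}_*^2/\norm{\zeta^0-\bar\zeta}_*^2$ over all instances, fixed points $\bar\zeta$ and initial states $\zeta^0\ne\bar\zeta$. Then
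\[
(k+1)\varrho_k\le\frac1{\bar\theta-1}\quad\text{for all }k,\qquad
\liminf_{k\to\infty}\,(k+1)\varrho_k\ge\frac1{e(\bar\theta-1)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (i). If $W\ne W^\top$, apply Lemma~\ref{lem:transfer} with $\theta=0$, $N=1$ and $B_j=c_j$. If $W$ is symmetric, there is $\theta<1$ with $h(\theta)<0$. Indeed, when $W\succeq0$, any $\theta\in(\bar\theta,1)$ will do. When $w^\top Ww<0$ for some $w$, the quantity $w^\top M_\theta(t)w$ tends to $-\infty$ as $\theta\to-\infty$, uniformly in $t$. Now apply Lemmas~\ref{lem:minimax}(ii) and~\ref{lem:transfer}. In all cases $\theta<1$, so $|s|>1$. This proves (i). Part (ii) follows from \eqref{eq:energy}.

Suppose that the method is unconditionally convergent. Then $\bar\theta\ge1$ by (i). Suppose that an undamped oscillation exists. Since $\psi_j(y)\ge0$, there is a complex-linear map $N_j$, of rank at most one and norm at most one, with $b_j-c_jq_j^\top x=r_jN_jq_j^\top x$. Lemma~\ref{lem:realize} with $B_j=c_jI+r_jN_j$ gives a finite-dimensional instance, solved by $0$, with the nonconvergent orbit $s^k\zeta$. This is a contradiction, so (A) or (B) holds.

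Conversely, let the instance be solvable, with a fixed point $\bar\zeta$. Under (A), summing \eqref{eq:energy} gives
\begin{equation}\label{eq:summable}
(\bar\theta-1)\sum_{k\ge0}\norm{\zeta^{k+1}-\zeta^k}_*^2\le\norm{\zeta^0-\bar\zeta}_*^2 .
\end{equation}
Hence $\zeta^{k+1}-\zeta^k\to0$. Under (B), the same conclusion follows from Proposition~\ref{prop:regular}. By (ii) and Lemma~\ref{lem:standard}(i), $\zeta^k$ converges weakly to a fixed point. This proves the equivalence.

For (iii), let $\bar\zeta$ be this limit. Let $\bar x$ be the corresponding solution, with values $\bar u_i,\bar b_j$. The sequences $x^k,u^k,b^k$ are bounded. Since $Wx^k\to0$, we have
\begin{equation}\label{eq:residual}
x_i^k-x_1^k\to0,\qquad q_j^\top x^k-x_1^k\to0,\qquad
\sum_iu_i^k+\sum_jb_j^k=-\one^\top Kx^k\to0 .
\end{equation}
Let $(\tilde x,\tilde u,\tilde b)$ be a weak cluster point of $(x_1^k,u^k,b^k)$. Apply Lemma~\ref{lem:standard}(ii) to the operators $A_i-\sigma_i\Id$, $B_j-\beta_j\Id$ and $\bar\sigma\Id$, at the points $x_i^k$, $q_j^\top x^k$ and $x_1^k$. The last operator is monotone by \eqref{eq:ones}. We obtain $\tilde u_i\in A_i(\tilde x)$ and $\tilde b_j=B_j(\tilde x)$. Passing to the weak limit in the first equation of \eqref{eq:normal}, we see that $(\tilde x,\dots,\tilde x)$ solves that system at $\bar\zeta$. By uniqueness, $\tilde x=\bar x$. Finally, \eqref{eq:residual} gives
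\[
o(1)=\sum_i\inner{x_i^k-\bar x}{u_i^k-\bar u_i}+\sum_j\inner{q_j^\top x^k-\bar x}{b_j^k-\bar b_j}
\ \ge\ \bar\sigma\norm{x_1^k-\bar x}^2+o(1),
\]
which proves strong convergence when $\bar\sigma>0$.

The terms of the series in \eqref{eq:summable} are nonincreasing by (ii). This gives the upper bound in (iv). For the lower bound, fix $\theta>\bar\theta$, so that $h(\theta)<0$. For large $k$, apply Lemmas~\ref{lem:minimax}(ii) and~\ref{lem:transfer} with $\tau$ chosen so that $|\nu|^2=(\theta-1)(k+1)$. The resulting instance has the fixed point $0$, and
\[
\varrho_k\ge|s-1|^2|s|^{2k}=\frac{1}{(\theta-1)(k+1)}\Bigl(1-\frac1{k+1}\Bigr)^k\ge\frac1{e(\theta-1)(k+1)} .
\]
Now let $\theta\downarrow\bar\theta$.
\end{proof}

\begin{remark}\label{rem:relax}
Replacing $T$ by $(1-\mu)\Id+\mu T$, with $\mu>0$, replaces $W$ by $\mu W$ and $\bar\theta$ by $\bar\theta/\mu$. So the relaxed method converges unconditionally for $0<\mu<\bar\theta$, and has geometrically growing orbits for $\mu>\bar\theta$. Note also that every counterexample above is finite-dimensional, with operators whose graphs are linear. Convergence on such instances therefore implies convergence on all instances.
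\end{remark}

\begin{remark}
Suppose that $\sigma_i=0$ and that $B_j$ is $1/L_j$-cocoercive, so that $c_j=r_j=L_j/2$. Then \eqref{eq:ones} forces $t=\one$, and the condition $M_\theta(t)\succeq0$ reads
\[
\sym K-\frac\theta2W-\frac14\sum_jL_j(p_j-q_j)(p_j-q_j)^\top\succeq0 .
\]
The methods with $\bar\theta>1$ are averaged, and this is the class studied in \cite{ACGN}. Theorem~\ref{thm:main} shows that every unconditionally convergent method lies in this class or on its boundary. For the Davis--Yin method \cite{DY} with step size $\gamma$, it gives $\bar\theta=2-\gamma L_1/2$.
\end{remark}

For two monotone operators, $\bar\theta=1$ corresponds to the Peaceman--Rachford method, which can cycle. For three operators, case (B) does occur.

\begin{example}\label{ex:nonaveraged}
Let $m=3$, $n=0$ and $\Sigma=0$. Take $g=(5,-4,-1)^\top$, $v=(1,2,-3)^\top$, and
\[
K=\begin{pmatrix}2&0&0\\-2&2&0\\-2&-2&2\end{pmatrix},\qquad
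W=2\sym K-\frac1{14}gg^\top .
\]
The vectors $\one,v,g$ are orthogonal eigenvectors of $W$, with eigenvalues $0,6,3$. We have $M_1=gg^\top/28$ and $M_1v=0$, so $\bar\theta=1$.

Suppose that there is an undamped oscillation, and write $(s-1)^{-1}=-\frac12+\ii\tau$. With $Z=K-\sym K$,
\[
-\phi_i=\re\inner{x_i}{((M_1+Z+\ii\tau W)x)_i}\le0 .
\]
The sum of these terms is $\norm{g^\top x}^2/28$. Hence $g^\top x=0$ and every $\phi_i$ vanishes. So $x_i=\alpha+v_i\beta$ for some vectors $\alpha,\beta$, and $(Wx)_i=6v_i\beta$. In $\sum_ig_i\phi_i$ the terms containing $\tau$ cancel, because $g^\top v=0$. Since $Z_{il}=1$ for $i<l$, what remains is
\[
0=\sum_{i<l}(g_i-g_l)\re\inner{x_i}{x_l}=12\norm{\alpha}^2+18\re\inner{\alpha}{\beta}+18\norm{\beta}^2 .
\]
This form is positive definite. Thus $x=0$, contradicting $Wx\ne0$. By Theorem~\ref{thm:main}, the method is unconditionally convergent.

On the other hand, there is no $\kappa<1$ for which $T$ is $\kappa$-averaged on all instances, even in a norm that depends on the instance. Otherwise the relaxation with $\mu=1/\kappa>\bar\theta$ would have bounded orbits, contrary to Remark~\ref{rem:relax}.
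\end{example}

\begin{remark}\label{rem:lipschitz}
Let $\Sigma=0$ and $n\ge1$, and suppose that the $B_j$ are only known to be monotone and $L$-Lipschitz. Then no frugal splitting with lifting $m-1$ converges on all solvable problems, whatever its step sizes. Indeed, this class contains the cocoercive one with $c_j=r_j=L/2$, so Proposition~\ref{prop:normal} applies. On $\R^2$, let $B_1(a,a')=L(-a',a)$ and $B_j=0$ for $j>1$. Take $\theta=0$ and $v_i=(1,\varepsilon(q_1-p_1)_i)$. The left side of \eqref{eq:negative} is $-L\varepsilon\norm{p_1-q_1}^2+O(\varepsilon^2)$, and $p_1\ne q_1$ by (N3). Lemma~\ref{lem:transfer} now gives a growing orbit. Methods for this class, such as the one in \cite{RV}, therefore need additional storage or evaluations.
\end{remark}

\section{Step sizes, weights and ordering}\label{sec:steps}

In this section $n=0$.

\subsection{All admissible step sizes}

\begin{corollary}\label{cor:polygon}
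Let $\bar\sigma\ge0$, and let $\gamma_i>0$ satisfy $1+\gamma_i\sigma_i>0$. Put $\ell_0=\sqrt{\bar\sigma}$ and $\ell_i=\sqrt{\sigma_i+1/\gamma_i}$. An unconditionally convergent frugal splitting with lifting $m-1$ and step sizes $\gamma_1,\dots,\gamma_m$ exists if and only if
\begin{equation}\label{eq:polygon}
2\max_{0\le i\le m}\ell_i<\sum_{i=0}^m\ell_i .
\end{equation}
The only exception is the case $m=2$, $\bar\sigma=0$, where the condition is $\ell_1=\ell_2$. In particular, the answer does not depend on the order of evaluation.
\end{corollary}

\begin{proof}
We claim that such a method exists exactly when there is a matrix $R\succeq0$ with
\[
R_{ii}=\ell_i^2,\qquad \one^\top R\one=\ell_0^2,\qquad \ker R\subseteq\R\one .
\]
Given a method, Theorem~\ref{thm:main} shows that $R=\sym K+\Sigma\succeq W/2$ has these properties. Given $R$, take the lower triangular $K$ with $\sym K=R-\Sigma$, and $W=\varepsilon(I-\one\one^\top/m)$. Then $\bar\theta>1$ for small $\varepsilon$.

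Let $\ell_0>0$, so that $R$ must be positive definite. The positive semidefinite matrices with diagonal $(\ell_i^2)$ are the Gram matrices of vectors of lengths $\ell_1,\dots,\ell_m$. The number $\one^\top R\one$ is the squared length of the sum of these vectors. It ranges over $[\ell_-^2,\ell_+^2]$, where $\ell_+=\sum_{i\ge1}\ell_i$ and $\ell_-=\max\{0,2\max_{i\ge1}\ell_i-\ell_+\}$. The positive definite matrices form the relative interior of this convex set. Their image is therefore the open interval, and $\ell_-<\ell_0<\ell_+$ is \eqref{eq:polygon}.

If $\ell_0=0$, then $R\one=0$. So $R$ is determined by its leading block $R'$ of order $m-1$, and the conditions become $R'\succ0$, $R'_{ii}=\ell_i^2$ and $\one^\top R'\one=\ell_m^2$. For $m\ge3$ this is the preceding case. For $m=2$ it says that $\ell_1=\ell_2$.
\end{proof}

For $m=2$ and $\Sigma=0$, this is Ryu's conclusion that the two step sizes must be equal \cite{Ryu}.

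\subsection{Graph-based Douglas--Rachford methods}

Let $L$ and $L'$ be the Laplacians of two weighted graphs on $\{1,\dots,m\}$, with weights $w_{il}\ge w'_{il}\ge0$. Assume that the second graph is connected. For $\lambda>0$ and $\mu\in(0,2)$, the weighted graph DR method is \eqref{eq:normal} with
\[
\sym K=L/\lambda,\qquad W=\mu L'/\lambda .
\]
We assume that its resolvents are well defined, as in (N1). This family contains the methods of \cite{BCN}, the ring method of \cite{MT}, and the three-operator method of \cite{Ryu}. The algorithm of \cite{AT} is the case in which both graphs are the star with center $m$ and edge weights $\lambda_1,\dots,\lambda_{m-1}$.

\begin{corollary}\label{cor:graph}
Put $L_\mu=L-\frac\mu2L'$. The method is unconditionally convergent if $L_\mu+\lambda\Sigma$ is positive definite. It has a geometrically growing orbit on a linear instance if this matrix has a negative eigenvalue.

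In particular, suppose that $\sigma_i<0<\sigma_l$ and that all other moduli vanish. Let $R_{il}$ be the effective resistance between $i$ and $l$ in the network with Laplacian $L_\mu$. Then the first case occurs if
\[
\lambda R_{il}<\frac1{|\sigma_i|}-\frac1{\sigma_l},
\]
and the second occurs if the reverse strict inequality holds.
\end{corollary}

\begin{proof}
We have $\lambda M_1=L_\mu+\lambda\Sigma$, so the first claim follows from Theorem~\ref{thm:main}. Let $e_1,\dots,e_m$ be the standard basis. The matrix $L_\mu+\lambda\sigma_le_le_l^\top$ is positive definite. The $(i,i)$ entry of its inverse is $R_{il}+1/(\lambda\sigma_l)$, by the rule for resistors in series. Subtracting $\lambda|\sigma_i|e_ie_i^\top$ leaves a positive definite matrix if $\lambda|\sigma_i|$ times this entry is less than one. It creates a negative eigenvalue if the product exceeds one.
\end{proof}

Thus the range of $\lambda$ is largest when the weakly and the strongly monotone operator are close in resistance distance. In the star, $R_{il}=\frac{2}{2-\mu}(\lambda_i^{-1}+\lambda_l^{-1})$ for two leaves, and $R_{im}=\frac2{2-\mu}\lambda_i^{-1}$. Moving the strongly monotone operator to the last position therefore enlarges the range, which bears on the ordering question of \cite{AT}.

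\section{Methods with arbitrary lifting}\label{sec:barriers}

We now drop both frugality and the restriction on the lifting, and again allow $n\ge0$. Part (i) below was proved for frugal methods in \cite{MT,MBG}. The impossibility of lifting one for three operators is due to \cite{Ryu}.

\begin{theorem}\label{thm:barriers}
\begin{enumerate}[(i)]
\item Every stationary splitting that is an encoding has lifting $d\ge m-1$.
\item If $\bar\sigma\ge0$, there is an unconditionally convergent frugal splitting with lifting $m-1$.
\item If $\bar\sigma<0$, every stationary splitting fails on an instance of dimension at most four, with affine operators and a strongly monotone sum. That is, some orbit does not converge to a fixed point whose estimate is the solution.
\end{enumerate}
\end{theorem}

\begin{proof}
In parts (i) and (iii) we take $B_j=\beta_j\Id$. Forward evaluations are then linear combinations of the state and earlier results, and can be eliminated.

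(i) Work in $\Hs=\R$, and suppose that $d<m-1$. The argument of a resolvent evaluation $f$ with step size $\gamma_f$ is $\gamma_fa_f^\top z$ plus a fixed combination of earlier resolvent results, for some $a_f\in\R^d$. Each choice of one evaluation $f_i$ of every $A_i$ gives a subspace $\{(a_{f_i}^\top z)_{i=1}^m:z\in\R^d\}$ of dimension at most $d$. Choose $u\in\one^\perp$ outside these finitely many subspaces.

Let $\kappa=2+\max_i|\sigma_i|+\sum_j|\beta_j|$. For $\eta>0$ define
\[
A_i(x)=u_i+\frac{\kappa x}{1-|x|/\eta}\quad\text{if }|x|<\eta,\qquad A_i(x)=\emptyset\quad\text{otherwise}.
\]
These operators are onto $\R$ and have slope at least $\kappa$. So they form an instance, and its only solution is $0$. Let $z$ be a fixed point, so that $Sz=0$.

For each $i$, some evaluation $f_i$ of $A_i$ at this state returns $0$. Otherwise we could add to $A_i$ a compactly supported $1$-Lipschitz function that is nonzero at $0$ and vanishes at the points returned by the evaluations of $A_i$. On the new instance all evaluations at $z$ are unchanged. So $z$ is still a fixed point with $Sz=0$, although $0$ is no longer a solution.

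The argument of $f_i$ is therefore $\gamma_{f_i}u_i$. All resolvent results have absolute value less than $\eta$. Hence $|u_i-a_{f_i}^\top z|\le C\eta$ for all $i$, where $C$ depends only on the method and the $\beta_j$. For small $\eta$, this contradicts the choice of $u$.

(ii) Let $q_j=e_1$, $p_j=e_m$ and $W=I-\one\one^\top/m$. Put
\[
H=\Sigma+\sum_j\Bigl[c_j\sym(p_jq_j^\top)-\frac{r_j}2(p_jp_j^\top+q_jq_j^\top)\Bigr],
\]
so that $\one^\top H\one=\bar\sigma$. Let $K$ be lower triangular with $\sym K=\kappa W-H+\bar\sigma\one\one^\top/m^2$. For large $\kappa$, conditions (N1)--(N3) hold, and $M_2(\one)=(\kappa-1)W+\bar\sigma\one\one^\top/m^2\succeq0$. Thus $\bar\theta\ge2$, and Theorem~\ref{thm:main} applies.

(iii) Suppose that a stationary splitting succeeds on all the instances in the statement. Let
\[
\Omega=\{a\in\C^m:\re a_i>\sigma_i\text{ for all }i\},\qquad \Lambda(a)=\sum_ia_i+\sum_j\beta_j .
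\]
On $\Hs=\C$, take $A_1=a_1\Id-g$ with $g\in\C$, and $A_i=a_i\Id$ for $i>1$. Regard $g$ as an additional state that never changes. The iteration is then a matrix $\hat T(a)$ acting on $(z,g)$, and the estimate is a row vector $\hat S(a)$. Both are holomorphic on $\Omega$. The eigenvalues of $\hat T(a)$ are $1$ and those of the iteration matrix $T(a)$ for $g=0$.

We first show that $T(a)$ has spectral radius at most one for every $a\in\Omega$. On $\C^2$, let $\Pi_l$ be the orthogonal projector onto the line spanned by $(1,l\varepsilon)$, and set
\[
A_l^\varepsilon=a_l\Pi_l+\varepsilon^{-3}(I-\Pi_l),\qquad l=1,\dots,m .
\]
For small $\varepsilon>0$, $A_l^\varepsilon$ is $\sigma_l$-monotone and $\sum_l(I-\Pi_l)\succeq\frac14\varepsilon^2I$. So the sum of all the operators is strongly monotone, and by assumption the iteration matrix has spectral radius at most one. As $\varepsilon\to0$, we have $J_{\gamma A_l^\varepsilon}\to\diag((1+\gamma a_l)^{-1},0)$. The iteration matrices thus converge to a block diagonal matrix with $T(a)$ as one block. The claim follows from the continuity of the spectral radius.

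Write $\det(sI-\hat T(a))=(s-1)^k\chi(s,a)$, where $\chi$ is a polynomial in $s$ with holomorphic coefficients and $\chi(1,\cdot)\not\equiv0$. For real $s>1$, the function $\chi(s,\cdot)$ has no zero in the connected open set $\Omega$. By Hurwitz's theorem, neither does $\chi(1,\cdot)$. So the eigenvalue $1$ of $\hat T(a)$ has constant algebraic multiplicity, and its Riesz projector $\Pi(a)$ is holomorphic on $\Omega$.

On the nonempty open subset of $\Omega$ where $\re\Lambda(a)>0$, the sum is strongly monotone. There the powers of $\hat T(a)$ converge, necessarily to $\Pi(a)$, and the limiting estimate is $g/\Lambda(a)$. Hence
\[
\Lambda(a)\,\hat S(a)\,\Pi(a)\begin{pmatrix}0\\1\end{pmatrix}=1
\]
on that subset, and on all of $\Omega$ by the identity theorem. But $\bar\sigma<0$ implies that $\Lambda$ has a zero in $\Omega$, a contradiction.
\end{proof}

In particular, the condition on the sum of the moduli in \cite{DP,GM,AT} is not an artifact of the DR algorithm. For a method whose coefficients are fixed in advance, it cannot be replaced by strong monotonicity of the sum of the operators.

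\section{Conclusion}\label{sec:conclusion}

We have classified the unconditionally convergent frugal splittings with minimal lifting, for any number of strongly or weakly monotone operators and Lipschitz forward terms. Convergence is decided by one semidefinite program, together with an oscillation test in the borderline case. Beyond this class, the lifting $m-1$ and the condition $\bar\sigma\ge0$ remain exact limits for every stationary splitting.

Two questions remain open. First, Theorem~\ref{thm:barriers} does not classify the individual methods with larger lifting or repeated evaluations. Second, our counterexamples use operators with skew parts. More methods converge when the operators are known to be subdifferentials, as is already the case for $m=2$ \cite{NAG}, and we do not determine that class.

\end{document}
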